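\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Classification of Einstein--Kropina metrics in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kropina metrics are Finsler metrics built from a conformal structure and a non-null vector field. They form one of the few classes in which the Finsler--Einstein condition is understood in arbitrary signature. An Einstein--Kropina metric is called proper if it is not Ricci-flat. Heefer, Villase\~nor and Fuster left open whether proper ones exist in dimension four. We prove that they do not, in any signature. Equivalently, a four-dimensional pseudo-Riemannian Einstein metric with a Killing field of constant nonzero length is Ricci-flat. We then determine all the Ricci-flat solutions: near each point of an open dense set, they are locally Minkowski or belong to one of two explicit families of gravitational waves. In particular, four is the only dimension $n\geq3$ without proper Einstein--Kropina metrics.
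\end{abstract}

\maketitle

\section{Einstein metrics of Kropina type}

Einstein metrics describe the gravitational field in empty space in the presence of a cosmological constant. Their Finslerian counterparts are defined by requiring the Ricci scalar to be proportional to the squared Finsler function \cite{BaoRobles}. Explicit examples are rare, especially in indefinite signature.

Kropina metrics \cite{Kropina} are a tractable source of such examples. They describe Zermelo navigation in a wind whose speed equals that of the ship \cite{YoshikawaSabau}. In the positive definite case, Zhang and Shen \cite{ZhangShen} showed that a Kropina metric is Einstein precisely when the background metric is Einstein and the wind is a unit Killing field. Heefer, Villase\~nor and Fuster \cite{HVF} extended this characterization to all signatures and used it to construct \emph{proper}, that is, non-Ricci-flat, examples. Their constructions do not cover dimension four, and they state as an open question whether proper Einstein--Kropina metrics exist there at all.

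\bigskip

In this article we answer this question in the negative, and we classify the four-dimensional Einstein--Kropina metrics of every signature. No completeness, compactness or analyticity is assumed. For a positive definite background, non-existence follows from the classical Bochner formula. That formula gives no contradiction in Lorentzian signature, and there the obstruction comes from the Gauss and Codazzi equations.

Our conventions are as follows. The manifold $M$ is connected, of dimension $n\geq3$, and all data are smooth. Points of $TM$ are written as $(x,y)$. The curvature tensor is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Vectors and 1-forms are identified by the metric in use, and $|w|^2$ may have either sign.

\subsection{Kropina geometry}

Let $a$ be a pseudo-Riemannian metric on $M$ and $b$ a vector field with $a(b,b)\neq0$. The associated \emph{Kropina metric} is $L=F^2$, where
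\begin{equation}\label{eq:F}
F=\frac{A}{2\beta},\qquad A=a(y,y),\qquad \beta=a(b,y).
\end{equation}
It is considered on an open conic subset of $\{A\neq0,\ \beta\neq0\}$ with non-empty fibers. Multiplying $a$ by a nowhere vanishing function does not change $F$. We therefore always normalize
\begin{equation}\label{eq:norm}
a(b,b)=\epsilon=\pm1 .
\end{equation}
The only remaining freedom is the replacement of $a$ by $-a$.

It is convenient to introduce the vector $z=y-Fb$. Direct calculation gives
\begin{equation}\label{eq:z}
a(z,z)=\epsilon F^2,\qquad F_{y^j}=\frac{z_j}{\beta},\qquad
F_{y^jy^k}=\frac{a_{jk}-b_jF_{y^k}-b_kF_{y^j}}{\beta}.
\end{equation}
Hence the Finsler metric tensor $g_{jk}=\frac12L_{y^jy^k}$ satisfies
\begin{equation}\label{eq:signature}
g(y,y)=F^2,\qquad g(y,z^\perp)=0,\qquad g|_{z^\perp}=\frac F\beta\,a|_{z^\perp},
\end{equation}
where $z^\perp$ is the $a$-orthogonal complement of $z$. In particular, $g$ is nondegenerate.

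Writing the geodesic equation as $\ddot x^i+2G^i(x,\dot x)=0$, the Ricci scalar is
\begin{equation}
\Ric_L=2G^i_{x^i}-y^jG^i_{x^jy^i}+2G^jG^i_{y^jy^i}-G^i_{y^j}G^j_{y^i}.
\end{equation}
We call $L$ \emph{Einstein} if $\Ric_L=\kappa(x)L$ for some function $\kappa$ on $M$, and \emph{proper} if, in addition, $\kappa\not\equiv0$. We call it \emph{Berwald} if the $G^i$ are quadratic in $y$, and \emph{locally Minkowski} if it is independent of $x$ in suitable charts.

\subsection{The Einstein condition}

The following characterization is due to \cite{ZhangShen} in the positive definite case and to \cite{HVF} in general. A proof is included in Appendix \ref{app:kropina}.

\begin{lemma}\label{lem:char}
With the normalization \eqref{eq:norm}, $L$ is Einstein if and only if $b$ is a Killing field of $a$ and $\Ric_a=\Lambda a$ for a constant $\Lambda$. In this case $\kappa=\epsilon\Lambda$, and $L$ is Berwald if and only if $\nabla b=0$.
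\end{lemma}

Thus, the problem is to find the Einstein metrics that admit a Killing field of constant nonzero length.

\subsection{Reduction along the Killing field}

Let $b$ be a Killing field satisfying \eqref{eq:norm}, and put $\theta=\epsilon\,a(b,\cdot)$. Locally,
\begin{equation}\label{eq:KK}
a=\epsilon\,\theta^2+h,
\end{equation}
where $h$ is a metric on the space $N$ of integral curves of $b$. The 2-form $\Omega=d\theta$ descends to $N$, and it vanishes exactly where $\nabla b$ does. For horizontal lifts of vectors $X,Y$ on $N$, the standard reduction formulas \cite{Geroch,Besse} read
\begin{equation}\label{eq:KKRic}
\begin{split}
\Ric_a(b,b)&=\tfrac14\Omega_{ij}\Omega^{ij},\qquad
\Ric_a(b,X)=\tfrac\epsilon2X^i\nabla^j\Omega_{ij},\\
\Ric_a(X,Y)&=\Ric_h(X,Y)-\tfrac\epsilon2\,\Omega_{ik}\Omega_j{}^kX^iY^j .
\end{split}
\end{equation}
Indices and covariant derivatives on the right refer to $h$.

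For $n=4$, a local orientation of $N$ defines the \emph{twist vector} $w$ by $\Omega=\iota_w\mathrm{vol}_h$. We also put
\begin{equation}
\sigma=\operatorname{sign}\det a=\epsilon\operatorname{sign}\det h .
\end{equation}

\section{The four-dimensional solutions}

The following theorem is our main result.

\begin{theorem}[Four-dimensional Einstein--Kropina metrics]\label{thm:main}
Let $L$ be an Einstein--Kropina metric on a connected four-manifold, with $a$ of arbitrary signature.
\begin{itemize}
\item[(i)] The metrics $L$ and $a$ are Ricci-flat.
\item[(ii)] Every point of an open dense subset has a neighborhood on which, up to the sign of $a$, one of the following holds.
\begin{itemize}
\item[(0)] The metric $a$ is flat and $b$ is parallel, so $L$ is locally Minkowski.
\item[(I)] There are coordinates $(t,u,v,x)$ and a function $q(u)$ such that $b=\partial_t$ and
\begin{equation}\label{eq:I}
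a=\epsilon(dt+x\,du)^2+dx^2+2\,du\,dv+\Big(2q(u)v-\frac\epsilon2x^2\Big)du^2 .
\end{equation}
\item[(II)] There are coordinates $(t,u,v,x)$ with $x\neq0$ and functions $c_1(u),c_2(u)$ such that $b=\partial_t$ and
\begin{equation}\label{eq:II}
\begin{split}
a={}&\epsilon(dt+x\,du)^2+dx^2+2\,du\,dv-\frac{4v}{x}\,du\,dx\\
&+\Big(\frac{v^2}{x^2}-\epsilon x^2\ln|x|+c_1(u)x^2+c_2(u)x\Big)du^2 .
\end{split}
\end{equation}
\end{itemize}
\item[(iii)] Conversely, for $\epsilon=\pm1$ and arbitrary smooth $q,c_1,c_2$, the pairs $(a,b)$ in (I) and (II) define Ricci-flat Kropina metrics which are not Berwald.
\end{itemize}
\end{theorem}

In (I) and (II), the metric $a$ is Lorentzian if $\epsilon=1$ and neutral if $\epsilon=-1$. The Lorentzian ones belong to the known class of plane-fronted vacuum waves \cite{Kundt,Exact}. The content of (ii) is that nothing else occurs.

The theorem has three consequences. The first one singles out dimension four.

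\begin{corollary}
Proper Einstein--Kropina metrics exist in dimension $n\geq3$ if and only if $n\neq4$.
\end{corollary}

\begin{proof}
Non-existence for $n=4$ is part (i). For $n=3$, take the unit sphere $S^3$ with a Hopf vector field. For $n\geq5$, take the product of $S^3$ with a round $S^{n-3}$ of Einstein constant $2$, with the same vector field. Lemma \ref{lem:char} applies in both cases.
\end{proof}

The second one concerns positive definite metrics and metrics for which the vectors $y$ are timelike.

\begin{corollary}\label{cor:sig}
If the Finsler metric tensor of a four-dimensional Einstein--Kropina metric has signature $(+,+,+,+)$ or $(+,-,-,-)$ at one vector, then the metric is locally Minkowski.
\end{corollary}

The third one is a statement of Birkhoff type.

\begin{corollary}\label{cor:birk}
If a four-dimensional Einstein--Kropina metric is invariant under an action of $SO(3)$ with two-dimensional orbits, then it is locally Minkowski.
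\end{corollary}

\vspace{6pt}

To prove Theorem \ref{thm:main}, we first establish two lemmas. We then treat separately the cases in which the twist vector is non-null, zero, or null and nonzero. Corollaries \ref{cor:sig} and \ref{cor:birk} are proved at the end of the section.

\subsection{Preliminary lemmas}

The first lemma turns the Einstein condition into a system on the three-manifold $N$.

\begin{lemma}\label{lem:system}
For $n=4$, the metric \eqref{eq:KK} satisfies $\Ric_a=\Lambda a$ if and only if
\begin{equation}\label{eq:system}
dw=0,\qquad \operatorname{div}w=0,\qquad |w|^2=2\sigma\Lambda,\qquad
\Ric_h=2\Lambda h-\frac\sigma2\,w\otimes w .
\end{equation}
In this case, the curvature of $h$ is
\begin{equation}\label{eq:3D}
R(X,Y)Z=P(Y,Z)X-P(X,Z)Y+h(Y,Z)PX-h(X,Z)PY,\qquad
P=\frac{3\Lambda}4h-\frac\sigma2\,w\otimes w .
\end{equation}
\end{lemma}

\begin{proof}
The identity $d\Omega=0$ is $\operatorname{div}w=0$, and the equation $\nabla^j\Omega_{ij}=0$ is $dw=0$. Moreover,
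\begin{equation}
\epsilon\,\Omega_{ik}\Omega_j{}^k=\sigma\big(|w|^2h_{ij}-w_iw_j\big),\qquad
\epsilon\,\Omega_{ij}\Omega^{ij}=2\sigma|w|^2 .
\end{equation}
Substitution into \eqref{eq:KKRic} gives \eqref{eq:system}. The scalar curvature of $h$ is then $5\Lambda$, so $P=\Ric_h-\frac{5\Lambda}{4}h$ is the Schouten tensor. In three dimensions it determines the curvature by \eqref{eq:3D}.
\end{proof}

The second lemma is an elementary fact about surfaces. We need it in both signatures, and without assuming real eigenvalues.

\begin{lemma}\label{lem:codazzi}
Let $S$ be a trace-free self-adjoint endomorphism field on a pseudo-Riemannian surface. Suppose that $\det S$ is a nonzero constant and that $(\nabla_XS)Y=(\nabla_YS)X$ for all $X,Y$. Then the surface is flat.
\end{lemma}

\begin{proof}
Let $J$ be the skew-adjoint endomorphism defined by a local area form. It is parallel and $J^2=\pm\mathrm{Id}$. The trace-free self-adjoint endomorphisms form the orthogonal complement of $J$ in $\mathfrak{sl}_2$ with respect to the trace form, and they anticommute with $J$. Since $\det S\neq0$, the endomorphisms $S$ and $JS$ are an orthogonal basis of this complement, and both are non-null.

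As $\tr S^2=-2\det S$ is constant, we have $\nabla_XS=\lambda(X)JS$ for a 1-form $\lambda$. The Codazzi equation becomes
\begin{equation}
JS\big(\lambda(X)Y-\lambda(Y)X\big)=0 .
\end{equation}
Since $JS$ is invertible, $\lambda=0$. Thus $S$ is parallel, and it commutes with every curvature endomorphism. These endomorphisms are multiples of $J$, while $[J,S]=2JS\neq0$. Therefore they vanish.
\end{proof}

\subsection{Case 1: non-null twist, $\Lambda\neq0$}

Suppose that \eqref{eq:system} holds with $\Lambda\neq0$. Then $|w|^2=2\sigma\Lambda$ is a nonzero constant, and $w$ is locally the gradient of a function whose level surfaces are nondegenerate. The endomorphism $S=\nabla w$ is self-adjoint and trace-free, and $Sw=0$. In particular, $S$ preserves $w^\perp$.

In \eqref{eq:3D} we have $Pw=-\frac\Lambda4w$ and $P=\frac{3\Lambda}4\mathrm{Id}$ on $w^\perp$. For $X,Y,Z\in w^\perp$, it follows that
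\begin{align}
R(X,w)w&=\sigma\Lambda^2X,\label{eq:R1}\\
R(X,Y)w&=0,\label{eq:R2}\\
R(X,Y)Z&=\tfrac{3\Lambda}2\big(h(Y,Z)X-h(X,Z)Y\big).\label{eq:R3}
\end{align}
We use these three relations in turn, together with the Ricci identity
\begin{equation}\label{eq:Ricciid}
(\nabla_XS)Y-(\nabla_YS)X=R(X,Y)w ,
\end{equation}
which holds for arbitrary $X,Y$.

First, take $Y=w$ in \eqref{eq:Ricciid}. Differentiating $Sw=0$ gives $(\nabla_XS)w=-S^2X$, so \eqref{eq:R1} yields
\begin{equation}
-S^2-\nabla_wS=\sigma\Lambda^2\,\mathrm{Id}\qquad\text{on }w^\perp .
\end{equation}
The endomorphism $\nabla_wS$ is trace-free and annihilates $w$, because $\nabla_ww=Sw=0$. Taking the trace on $w^\perp$, we obtain $\tr S^2=-2\sigma\Lambda^2$, that is,
\begin{equation}\label{eq:det}
\det\big(S|_{w^\perp}\big)=\sigma\Lambda^2\neq0 .
\end{equation}
For positive definite $a$ this is already impossible, which is the Bochner argument mentioned in the introduction. For Lorentzian $a$ we have $\sigma=-1$, and \eqref{eq:det} alone is consistent.

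Second, take $X,Y\in w^\perp$ in \eqref{eq:Ricciid}. Since $Sw=0$, the tangential part of $\nabla_XS$ is the intrinsic derivative of $S|_{w^\perp}$ on a level surface. By \eqref{eq:R2}, $S|_{w^\perp}$ is therefore a Codazzi tensor on that surface. It is trace-free and, by \eqref{eq:det}, has constant nonzero determinant. Lemma \ref{lem:codazzi} shows that the Gaussian curvature of the surface is
\begin{equation}\label{eq:K0}
K=0 .
\end{equation}

Third, the Gauss equation, together with \eqref{eq:R3} and \eqref{eq:det}, gives
\begin{equation}
K=\frac{3\Lambda}2+\frac{\det(S|_{w^\perp})}{|w|^2}
=\frac{3\Lambda}2+\frac{\sigma\Lambda^2}{2\sigma\Lambda}=2\Lambda .
\end{equation}
This contradicts \eqref{eq:K0}.

\begin{conclusion}\label{con:1}
A four-dimensional Einstein metric of any signature that admits a Killing field of constant nonzero length is Ricci-flat. Its twist vector satisfies $|w|^2=0$.
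\end{conclusion}

\subsection{Case 2: vanishing twist}

Suppose that $w=0$ on an open set. There, $\Lambda=0$ and $P=0$, so $h$ is flat by \eqref{eq:3D}. Moreover, $d\theta=0$, so locally $a=\epsilon\,dt^2+h$ and $b=\partial_t$.

\begin{conclusion}\label{con:2}
On an open set where the twist vanishes, $a$ is flat, $b$ is parallel and $L$ is locally Minkowski.
\end{conclusion}

\subsection{Case 3: null twist}

Suppose that $w\neq0$ near a point. Since $w$ is null, $h$ is indefinite. We choose the sign of $a$ so that $h$ has signature $(-,+,+)$. Then $\sigma=-\epsilon$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:nullsystem}
w=du,\qquad |w|^2=0,\qquad\operatorname{div}w=0,\qquad \Ric_h=\frac\epsilon2\,du^2
\end{equation}
for a local function $u$.

Choose coordinates $(u,v,\zeta)$ in which the vector $w$ is $\partial_v$. Then $h_{vv}=h_{v\zeta}=0$, $h_{uv}=1$ and $h_{\zeta\zeta}>0$. The equation $\operatorname{div}w=0$ says that $h_{\zeta\zeta}$ is independent of $v$. Replacing $\zeta$ by $x=\int\sqrt{h_{\zeta\zeta}}\,d\zeta$, we reach the three-dimensional Kundt form (see, e.g., \cite{CPS})
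\begin{equation}\label{eq:kundt}
h=dx^2+2\,du\,dv+2W\,du\,dx+H\,du^2 .
\end{equation}
Conversely, for every metric \eqref{eq:kundt}, the 1-form $du$ is null and divergence-free. We introduce
\begin{equation}\label{eq:frame}
e=\partial_x-W\partial_v,\qquad \ell=\partial_u-\tfrac12H\partial_v,\qquad
p=\tfrac12W_v,\qquad q=\tfrac12H_v,\qquad Q=\ell(W)-\tfrac12e(H).
\end{equation}
As shown in Appendix \ref{app:kundt}, the last equation in \eqref{eq:nullsystem} is equivalent to
\begin{equation}\label{eq:pq}
p_v=0,\qquad p_x=p^2,\qquad q_v=p^2,\qquad e(q)=\ell(p),\qquad e(Q)=\frac\epsilon2 .
\end{equation}

The form \eqref{eq:kundt} is preserved by the substitutions $x\to x+\xi(u)$ and $v\to v+\chi(u,x)$. Under the second one,
\begin{equation}\label{eq:gauge}
W\to W(u,v+\chi,x)+\chi_x,\qquad H\to H(u,v+\chi,x)+2\chi_u .
\end{equation}
We distinguish two possibilities.

\subsubsection{Case (I): $p=0$ on an open set}

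Here $W$ is independent of $v$, and we remove it by \eqref{eq:gauge}. The third and fourth equations in \eqref{eq:pq} then give $q=q(u)$. The fifth reads $H_{xx}=-\epsilon$, so
\begin{equation}
H=2q(u)v-\frac\epsilon2x^2+f_1(u)x+f_0(u).
\end{equation}
The combined substitution $x\to x+\xi(u)$, $v\to v-\xi'(u)x+\chi(u)$ preserves $W=0$. It removes $f_1$ and $f_0$ if we solve the linear ordinary differential equations
\begin{equation}
2\xi''+2q\xi'+\epsilon\xi=f_1,\qquad
2\chi'+2q\chi+\xi'^2-\frac\epsilon2\xi^2+f_1\xi+f_0=0 .
\end{equation}
We arrive at
\begin{equation}\label{eq:hI}
W=0,\qquad H=2q(u)v-\frac\epsilon2x^2 .
\end{equation}

\subsubsection{Case (II): $p\neq0$}

The first two equations in \eqref{eq:pq} give $p=-1/(x-x_0(u))$. After a shift of $x$, we have $p=-1/x$ and $W=-2v/x+W_0(u,x)$. We remove $W_0$ by choosing $\chi$ in \eqref{eq:gauge} with
\begin{equation}
\chi_x-\frac{2\chi}{x}+W_0=0 .
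\end{equation}
Now $e=\partial_x+(2v/x)\partial_v$ and $\ell(p)=0$. The third and fourth equations in \eqref{eq:pq} give $q=v/x^2+q_0(u)$. The further choice $\chi=-q_0(u)x^2$ preserves $W$ and removes $q_0$. Hence $H=v^2/x^2+H_0(u,x)$, and \eqref{eq:frame} yields
\begin{equation}
Q=\frac Hx-\frac12e(H)=\frac{H_0}{x}-\frac12\partial_xH_0 .
\end{equation}
The last equation in \eqref{eq:pq} is thus a linear second order equation for $H_0$ in the variable $x$. Its homogeneous solutions are $x^2$ and $x$, and $-\epsilon x^2\ln|x|$ is a particular solution. We arrive at
\begin{equation}\label{eq:hII}
W=-\frac{2v}x,\qquad H=\frac{v^2}{x^2}-\epsilon x^2\ln|x|+c_1(u)x^2+c_2(u)x .
\end{equation}

\medskip

It remains to recover $\theta$. In both cases, $\Omega=\iota_{\partial_v}\mathrm{vol}_h=\pm\,dx\wedge du$. The substitution $x\to-x$ preserves each of the two families, so we may take the upper sign. Then $\theta-x\,du$ is closed and takes the value $1$ on $b$. Therefore $\theta=dt+x\,du$ and $b=\partial_t$ for a local coordinate $t$, which gives \eqref{eq:I} and \eqref{eq:II}.

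Conversely, \eqref{eq:hI} and \eqref{eq:hII} solve \eqref{eq:pq}. By Lemma \ref{lem:system}, the metrics \eqref{eq:I} and \eqref{eq:II} are Ricci-flat. Their Killing field $\partial_t$ has $\Omega\neq0$, so it is not parallel.

\begin{conclusion}\label{con:3}
Near each point of an open dense subset of $\{w\neq0\}$, the pair $(a,b)$ is given by \eqref{eq:I} or \eqref{eq:II}, up to the sign of $a$. All these pairs consist of a Ricci-flat metric and a non-parallel Killing field of constant length.
\end{conclusion}

The union of $\{w\neq0\}$ and the interior of $\{w=0\}$ is open and dense. Theorem \ref{thm:main} therefore follows from Lemma \ref{lem:char} and Conclusions \ref{con:1}--\ref{con:3}.

\subsection{Proof of the remaining corollaries}

For Corollary \ref{cor:sig}, the hypothesis and \eqref{eq:signature} show that $a|_{z^\perp}$ is definite at one vector. By \eqref{eq:z}, $a(z,z)$ and $a(b,b)$ have the same sign, so $z^\perp$ and $b^\perp$ have the same signature. Hence $h$ is definite at one point, and then everywhere. Since $|w|^2=0$, we get $w=0$, and Conclusion \ref{con:2} applies.

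For Corollary \ref{cor:birk}, note that the rational function $L$ determines $b$ and the normalized metric $a$, each up to sign. The connected group $SO(3)$ thus preserves $a$ and $b$. The identity component of the stabilizer of a point is a circle. It rotates the tangent plane of the orbit, and it acts trivially on the normal space, because all orbits have the same dimension. Its fixed vectors therefore form a nondegenerate plane $E$. This plane contains $b$ and the horizontal lift of $w$. The line $E\cap b^\perp$ is non-null, whereas $|w|^2=0$. Hence $w=0$, and Conclusion \ref{con:2} applies again.

\section{Conclusion}

Theorem \ref{thm:main} settles the question left open in \cite{HVF}: four-dimensional Einstein--Kropina metrics are Ricci-flat in every signature. The obstruction is local. A nonzero cosmological constant would force the surfaces orthogonal to the twist to be flat, by the Codazzi equation, and to have curvature $2\Lambda$, by the Gauss equation.

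The Ricci-flat solutions are described locally, on an open dense set, by flat space and the two wave families \eqref{eq:I} and \eqref{eq:II}. The waves are not Berwald, but their Finsler metric tensor never has signature $(+,-,-,-)$ where $L>0$. Thus, within the four-dimensional Kropina class, the equation $\Ric_L=\kappa L$ has only locally Minkowski solutions of that signature.

\appendix

\section{Spray and Ricci scalar of a Kropina metric}\label{app:kropina}

Here we prove Lemma \ref{lem:char}, by the divisibility argument that is customary for such metrics \cite{BaoRobles,ZhangShen}. A vertical bar denotes the horizontal covariant derivative of $a$, a dot in an index denotes a derivative in $y$, and an index $0$ denotes contraction with $y$. Write $b_{i|j}=r_{ij}+s_{ij}$ with $r$ symmetric and $s$ skew, and put $s_0=b^is_{i0}$.

The spray is $G^i=G^i_a+T^i$, where
\begin{equation}\label{eq:spray}
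T^i=-Fs^i{}_0+\epsilon\,(r_{00}+2Fs_0)\Big(\frac{b^i}2-\frac{\beta y^i}{A}\Big).
\end{equation}
This is the usual formula for $(\alpha,\beta)$-metrics \cite{ChernShen}, and it can be checked in any signature as follows. Along a curve with $\nabla_yy=-2T$, put $\varrho=\epsilon(r_{00}+2Fs_0)/F$. One finds
\begin{equation}
\dot F=0,\qquad \dot\beta=\varrho\beta,\qquad \nabla_yz_j=\varrho z_j-Fb_{0|j}.
\end{equation}
Hence $\nabla_y(z_j/\beta)=-Fb_{0|j}/\beta=F_{|j}$. By \eqref{eq:z}, this is the Euler--Lagrange equation of $F$.

\emph{Necessity of the Killing equation.} Write $T^i=\tilde T^i+\Pi y^i$ with $\Pi=-\epsilon\beta r_{00}/A$. The only denominator in $\tilde T$ is $\beta$. Let $\tilde X$ be the spray with coefficients $G_a+\tilde T$. The formula for a projective change \cite{ChernShen} gives
\begin{equation}
\Ric_L=\widetilde{\Ric}+(n-1)\big(\Pi^2-\tilde X\Pi\big).
\end{equation}
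Since $\tilde XA=-4a(y,\tilde T)\equiv-2\epsilon\beta r_{00}$ modulo $A$, we obtain
\begin{equation}
\Ric_L=3(n-1)\frac{\beta^2r_{00}^2}{A^2}+\frac{U}{A\beta^m}
\end{equation}
for some integer $m\geq0$ and some $U$ polynomial in $y$. If $\Ric_L=\kappa A^2/(4\beta^2)$ on an open set of directions, then $A$ divides $\beta^{m'}r_{00}^2$ for some $m'$. For $n\geq3$, the quadratic form $A$ is irreducible, so $r=c\,a$ for a function $c$. As $a(b,b)$ is constant, $r(b,b)=0$. Thus $c=0$, and $b$ is a Killing field.

\emph{The Ricci scalar for a Killing field.} Now $\Phi=\nabla b$ is skew-adjoint, $\Phi b=0$, and $T=-F\Phi y$. We use the standard identity
\begin{equation}\label{eq:RicT}
\Ric_L=\Ric_a(y,y)+2T^i{}_{|i}-y^jT^i{}_{\cdot i|j}+2T^jT^i{}_{\cdot i\cdot j}-T^i{}_{\cdot j}T^j{}_{\cdot i}.
\end{equation}
A Killing field of constant length satisfies $\nabla_i\Phi^i{}_j=\Ric_a(b,\partial_j)$ and $\tr\Phi^2=-\Ric_a(b,b)$. Together with \eqref{eq:z} and $a(z,\Phi y)=0$, this gives
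\begin{equation}
\begin{split}
T^i{}_{\cdot i}&=0,\qquad
T^i{}_{|i}=\frac F\beta\,a(y,\Phi^2y)-F\,\Ric_a(b,y),\\
T^i{}_{\cdot j}T^j{}_{\cdot i}&=\frac{2F}\beta\,a(y,\Phi^2y)-F^2\,\Ric_a(b,b).
\end{split}
\end{equation}
Therefore \eqref{eq:RicT} reduces to
\begin{equation}
\Ric_L=\Ric_a(z,z).
\end{equation}
The map $y\mapsto z$ has Jacobian $\epsilon F/\beta\neq0$, so $z$ ranges over an open set. Since $a(z,z)=\epsilon L$, the equation $\Ric_L=\kappa L$ is equivalent to $\Ric_a=\epsilon\kappa\,a$. The contracted Bianchi identity for $a$ makes $\Lambda=\epsilon\kappa$ constant.

Finally, $T=-A\,\Phi y/(2\beta)$ is quadratic in $y$ only if $\beta$ divides $\Phi y$. This means that $\Phi$ vanishes on $b^\perp$. As also $\Phi b=0$, the metric is Berwald exactly when $\Phi=0$.

\section{Connection and curvature of the Kundt metric}\label{app:kundt}

For the metric \eqref{eq:kundt}, put $k=\partial_v$ and use the notation \eqref{eq:frame}. The frame $(k,e,\ell)$ has $h(k,\ell)=h(e,e)=1$, and its other scalar products vanish. The dual coframe is $(\omega,dx,du)$, with $\omega=dv+W\,dx+\frac12H\,du$. The brackets are
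\begin{equation}
[k,e]=-2p\,k,\qquad [k,\ell]=-q\,k,\qquad[\ell,e]=-Q\,k .
\end{equation}
The Levi-Civita connection is therefore
\begin{equation}
\nabla k=\mu\,k+\nu\,e,\qquad \nabla e=-\nu\,\ell+\rho\,k,\qquad \nabla\ell=-\mu\,\ell-\rho\,e,
\end{equation}
with the 1-forms
\begin{equation}
\mu=p\,dx+q\,du,\qquad \nu=p\,du,\qquad \rho=-p\,\omega-Q\,du .
\end{equation}
We have $R(\cdot,\cdot)k=(d\mu-\nu\wedge\rho)\,k+(d\nu-\mu\wedge\nu)\,e$, where
\begin{equation}
\begin{split}
d\nu-\mu\wedge\nu&=p_v\,\omega\wedge du+\big(e(p)-p^2\big)\,dx\wedge du,\\
d\mu-\nu\wedge\rho&=p_v\,\omega\wedge dx+(q_v-p^2)\,\omega\wedge du+\big(e(q)-\ell(p)\big)\,dx\wedge du .
\end{split}
\end{equation}
Thus the first four equations in \eqref{eq:pq} are equivalent to $R(\cdot,\cdot)k=0$. This condition is necessary for $\Ric_h=\frac\epsilon2du^2$, by \eqref{eq:3D}. When it holds, the symmetries of the curvature tensor leave a single independent component,
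\begin{equation}
h\big(R(e,\ell)e,\ell\big)=(d\rho-\rho\wedge\mu)(e,\ell)=-e(Q).
\end{equation}
Hence $\Ric_h=e(Q)\,du^2$, which gives the last equation in \eqref{eq:pq}.

\begin{thebibliography}{99}

\bibitem{BaoRobles} D.~Bao and C.~Robles, \emph{Ricci and flag curvatures in Finsler geometry}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ.\ \textbf{50}, Cambridge University Press (2004), 197--260.

\bibitem{Kropina} V.~K.~Kropina, \emph{On projective two-dimensional Finsler spaces with a special metric}, Trudy Sem.\ Vektor.\ Tenzor.\ Anal.\ \textbf{11} (1961), 277--292.

\bibitem{YoshikawaSabau} R.~Yoshikawa and S.~V.~Sabau, \emph{Kropina metrics and Zermelo navigation on Riemannian manifolds}, Geom.\ Dedicata \textbf{171} (2014), 119--148.

\bibitem{ZhangShen} X.~Zhang and Y.-B.~Shen, \emph{On Einstein--Kropina metrics}, Differential Geom.\ Appl.\ \textbf{31} (2013), 80--92.

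\bibitem{HVF} S.~Heefer, F.~F.~Villase\~nor and A.~Fuster, \emph{Einstein-Kropina Metrics and Their Application in Finsler Gravity}, arXiv:2606.07121.

\bibitem{Geroch} R.~Geroch, \emph{A method for generating solutions of Einstein's equations}, J.\ Math.\ Phys.\ \textbf{12} (1971), 918--924.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987), Chapter 9.

\bibitem{Kundt} W.~Kundt, \emph{The plane-fronted gravitational waves}, Z.\ Phys.\ \textbf{163} (1961), 77--86.

\bibitem{Exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press (2003).

\bibitem{CPS} D.~D.~K.~Chow, C.~N.~Pope and E.~Sezgin, \emph{Kundt spacetimes as solutions of topologically massive gravity}, Class.\ Quantum Grav.\ \textbf{27} (2010), 105002.

\bibitem{ChernShen} S.-S.~Chern and Z.~Shen, \emph{Riemann--Finsler Geometry}, World Scientific (2005).

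\end{thebibliography}

\end{document}
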